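\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXA}[THM]{Example}
\newtheorem{DEF}[THM]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\title{Infinite clusters of degenerate random environments in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a degenerate random environment, each site of $\Z^d$ independently receives a random set of arrows pointing to its neighbours. We describe the infinite clusters of this directed graph for every $d\ge2$ and every law under which all $2d$ arrows can occur, provided that percolation survives the deletion of a small density of sites. This proviso holds for all such laws that have no traps. No symmetry, monotonicity or positive association is assumed. We prove a theorem of Grimmett--Marstrand type, and deduce a dichotomy. Either there is a unique giant communicating class, which every infinite cluster meets, or every infinite cluster fills out one side of a Lipschitz hypersurface. A structure theorem of this kind was known for a class of planar models. We also show that the critical deletion density depends continuously on the law, and we confirm a conjecture of Holmes and Salisbury on gigantic components in the plane.
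\end{abstract}

\section{Introduction}

A random walk in a non-elliptic random environment moves on a random directed graph, and the large-scale shape of that graph limits what the walk can do. Holmes and Salisbury \cite{HS14} introduced a general model for such graphs, and found the possible forms of the infinite clusters in a class of planar examples. Their arguments rely on the crossing of paths in the plane. In this paper we obtain a structure theorem that holds in all dimensions and for general laws.

Let $d\ge2$, let $\mc E_+=\{e_1,\dots,e_d\}$, $\mc E_-=-\mc E_+$ and $\mc E=\mc E_+\cup\mc E_-$, and let $\mu$ be a probability measure on the subsets of $\mc E$. Under $\nu$, the sets $(\mc G_x)_{x\in\Z^d}$ are independent with law $\mu$. We draw an arrow from $x$ to $x+e$ for each $e\in\mc G_x$. A path is \emph{open} if it follows arrows, and $x\to y$ means that there is an open path from $x$ to $y$. The forward cluster, backward cluster and communicating class of $x$ are
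\[
\mc C_x=\{y:x\to y\},\qquad \mc B_x=\{y:y\to x\},\qquad \mc M_x=\mc C_x\cap\mc B_x .
\]
Put $\mc I_+=\{x:|\mc C_x|=\infty\}$, $\mc I_-=\{x:|\mc B_x|=\infty\}$ and $\theta_\pm(\mu)=\nu(o\in\mc I_\pm)$. The case $\theta_+=1$, in which a walk cannot be trapped, is the one of most interest for random walks \cite{HSrw}.

Here are three examples to keep in mind.

\begin{EXA}\label{ex:orthant}
The \emph{orthant model} has $\mu(\mc E_+)=p$ and $\mu(\mc E_-)=1-p$.
\end{EXA}
\begin{EXA}\label{ex:one}
Take $\mu(\{e_1\})=p$ and $\mu(\mc E\setminus\{e_1\})=1-p$.
\end{EXA}
\begin{EXA}\label{ex:diode}
Let each $e\in\mc E$ belong to $\mc G_x$ independently, with probability $p_e>0$. The forward clusters of bond percolation, and of Grimmett's randomly oriented lattice \cite{Gri01}, arise in this way.
\end{EXA}

For planar laws satisfying certain support conditions, \cite[Proposition 3.8 and Corollary 3.10]{HS14} show that $\mc B_x$ is finite, or is all of $\Z^2$, or is the region on one side of a function. Later work in higher dimensions concerns special families that contain Examples \ref{ex:orthant} and \ref{ex:one}. Holmes and Salisbury \cite{HS21} found a phase transition for these families, and proved a shape theorem for the orthant model with $p$ large \cite{HSshape}, which Beekenkamp \cite{Bee} extended. Even there the infinite backward clusters were only partly described \cite{HS21}. Liu, Rolla and Shi \cite{LRS} study independent arrows with a common probability, by comparison with undirected percolation. As Coupier, Henry, Jahnel and K\"oppl observe \cite{CHJK}, little has been known for general $\mu$.

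For undirected percolation, the supercritical phase is understood through the theorem of Grimmett and Marstrand \cite{GM}; see \cite{MT,DERST} for extensions to other graphs. For oriented models the corresponding results are those of \cite{BG,BGray,GH}. The undirected arguments use the reversibility of paths, and the oriented ones use a direction of time along which the environment is always fresh. A general degenerate environment has neither property, and its arrows need not satisfy the FKG inequality. Nor does it come with a monotone parameter, so we introduce one.

\begin{DEF}
The law $\mu$ is \emph{irreducible} if $\nu(e\in\mc G_o)>0$ for every $e\in\mc E$. For $t\in[0,1]$, the \emph{thinned} law is $\mu_t=(1-t)\mu+t\delta_\emptyset$. Let
\[
t_c(\mu)=\sup\{t:\theta_-(\mu_t)>0\},\qquad \sup\emptyset=0 .
\]
We call $\mu$ \emph{supercritical} if $t_c(\mu)>0$.
\end{DEF}

Thus $\mu_t$ is supercritical exactly when $t<t_c(\mu)$. For site percolation, the definition reduces to $p>p_c$.

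\subsection{Main results}

We write $|x|$ for the supremum norm of $x=(x^{[1]},\dots,x^{[d]})$, and put $\Lambda_n(x)=\{y\in\Z^d:|y-x|\le n\}$ and $\Lambda_n=\Lambda_n(o)$. The positive constants $c,C$ may depend on $\mu$ and may change from line to line.

\begin{THM}\label{thm:main}
Let $d\ge2$ and let $\mu$ be irreducible and supercritical. Then $\theta_+>0$ and $\theta_->0$, and there is a non-empty open convex cone $\Gamma\subset\R^d$ with the following properties.
\begin{enumerate}
\item[(a)] The probability that $\mc C_o$ is finite but not contained in $\Lambda_n$ is at most $Ce^{-n^c}$, and the same holds for $\mc B_o$. If $y-x\in\Gamma$ then
\[
\nu(x\in\mc I_+,\ y\in\mc I_-,\ x\not\to y)\le Ce^{-|y-x|^c}.
\]
\item[(b)] One of the following two alternatives has probability one.
\begin{enumerate}
\item[(i)] \emph{(Giant.)} We have $x\to y$ for all $x\in\mc I_+$ and $y\in\mc I_-$, and the sets $\mc C_x\setminus\mc I_-$ and $\mc B_y\setminus\mc I_+$ are finite. The set $\mc I_+\cap\mc I_-$ is a communicating class of positive density, and all other classes are finite.
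\item[(ii)] \emph{(Blocked.)} Fix a unit vector $u\in\Gamma$. For every $x\in\mc I_+$ there is a Lipschitz function $W:u^\perp\to\R$ such that all but finitely many sites $z$ of the symmetric difference
\[
\mc C_x\ \triangle\ \big(\mc I_-\cap\{w+su:w\in u^\perp,\ s>W(w)\}\big)
\]
lie within distance $(\log|z|)^C$ of the graph of $W$. The same holds for every infinite $\mc B_y$, with $\mc I_+$ in place of $\mc I_-$ and $s<W(w)$ in place of $s>W(w)$. Every communicating class has density zero.
\end{enumerate}
\end{enumerate}
\end{THM}

In particular, any two infinite forward clusters intersect, and so do any two infinite backward clusters. Our other results are the following.
\begin{enumerate}
\item Every irreducible law with $\theta_+=1$ is supercritical (Proposition \ref{prp:notrap}). For all such laws, $\mc B_y$ is therefore finite, or equal to $\Z^d$, or the region below a Lipschitz function up to a logarithmic layer.
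\item For $t>t_c$ both clusters have exponential tails (Proposition \ref{prp:sharp}). So forward and backward percolation have the same threshold, and we describe the thinnings of an irreducible law for every $t\neq t_c$.
\item A supercritical irreducible law percolates in a two-dimensional slab, and $t_c$ is continuous on the set of irreducible laws (Corollary \ref{cor:slab}).
\item If $d=2$ and $\theta_+=1$, then $\mc B_y=\Z^2$ if and only if $\mc M_y$ is gigantic (Corollary \ref{cor:planar}). This was conjectured in \cite[Section 4]{HS14}.
\end{enumerate}

The proof has two main ingredients. First, we grow backward clusters rather than forward ones. Backward clusters satisfy a square-root trick for every $\mu$, and seeds for them require only one prescribed arrow per site. Second, in the absence of symmetry, we construct a linear change of coordinates in which the cluster of a large box is very likely to advance along each of the $d$ axes, while staying in a region whose size depends only on $d$ (Proposition \ref{prp:coords}). The idea of adapting the blocks to the model appears in \cite{BGray}, and in the parallelograms of Martineau and Tassion \cite{MT}. The sprinkling and dynamic renormalisation that follow are modelled on \cite{GM}.

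Three questions are left open here. We do not treat $t=t_c$, which for undirected percolation was settled only recently (see \cite{Gou}). In the blocked case we do not show that all communicating classes are finite, and we do not prove that $W$ has a limit shape.

\section{Forward clusters and the critical thinning}

Let $(U_x)$ be independent uniform variables on $[0,1]$, independent of $\mc G$. We realise the thinned environment by \emph{killing} each site with $U_x\le t$, that is, by removing its arrows. Its law is denoted by $\nu_t$.

The first result is an application of the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}. It needs no assumption on $\mu$.

\begin{PRP}\label{prp:sharp}
If $t>t_c(\mu)$, then $\nu_t(\mc B_o\not\subset\Lambda_n)$ and $\nu_t(\mc C_o\not\subset\Lambda_n)$ decay exponentially in $n$. The function $\mu\mapsto t_c(\mu)$ is upper semicontinuous.
\end{PRP}

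\begin{proof}
Let $E_n$ be the event that $x\to o$ for some $x$ with $|x|=n$. It depends only on the sites of $\Lambda_n$. Put $f_n(t)=\nu_t(E_n)$ and $S_n=\sum_{k=0}^{n-1}f_k$. Let $\pi_x$ be the probability that $E_n$ occurs when $x$ is given the arrows $\mc G_x$ but fails when $x$ is killed. By Russo's formula, $-f_n'=\sum_x\pi_x$. Removing arrows cannot create $E_n$, so resampling the state of $x$ changes the indicator of $E_n$ with probability at most $2\pi_x$.

For $1\le k\le n$ we can decide $E_n$ as follows. Examine the sites that can be reached within $\Lambda_n$ from $\{|x|=k\}$. If $o$ is not among them, $E_n$ fails. Otherwise examine all of $\Lambda_n$. A site $x$ is examined with probability at most $f_{|k-|x||}+f_k$, and the average of this bound over $k$ is at most $5S_n/n$.

The OSSS inequality \cite{OSSS} for product measures bounds the variance of an indicator by the sum over $x$ of the probability that $x$ is examined times the probability that resampling $x$ changes the indicator. Since $1-f_n\ge t^{3^d}$, it gives
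\[
-f_n'\ge \frac{t^{3^d}}{10}\,\frac{n}{S_n}\,f_n .
\]
By \cite[Lemma 3.1]{DRT}, on any interval $[t_0,1]$ with $t_0>0$ this inequality yields a threshold above which $f_n$ decays exponentially and below which $\lim_nf_n>0$. As $\lim_nf_n(t)=\theta_-(\mu_t)$, we obtain exponential decay for $t>t_c$. The bound for $\mc C_o$ follows from $\nu_t(o\to x)=\nu_t(-x\to o)\le f_{|x|}$.

Now fix $t>t_c(\mu)$. Call $y\notin\Lambda_n$ an \emph{exit} if it is reached from $o$ by an open path whose other sites lie in $\Lambda_n$. For $n$ large, the expected number $\varphi$ of exits under $\mu_t$ is less than $1$. This remains true under $\mu'_t$ when $\mu'$ is close to $\mu$. Under $\mu_t'$, let $\chi_N$ be the expected number of sites reached from $o$ in at most $N$ steps. Reveal the arrows at the sites reached from $o$ within $\Lambda_n$. Every other site of $\mc C_o$ is reached from an exit by a path that avoids the revealed sites. Hence $\chi_N\le|\Lambda_n|+\varphi\chi_N$. It follows that $\mE|\mc B_o|=\mE|\mc C_o|<\infty$, and so $t_c(\mu')\le t$.
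\end{proof}

In particular, $\mu$ is supercritical as soon as $\theta_+(\mu_t)>0$ for some $t>0$. We use this to treat the laws without traps.

\begin{PRP}\label{prp:notrap}
If $\mu$ is irreducible and $\theta_+=1$, then $\mu$ is supercritical.
\end{PRP}

\begin{proof}
By \cite[Lemma 2.2]{HS14}, there is a set $V\subset\mc E$ of mutually orthogonal vectors that meets $\mc G_o$ almost surely. Let $h(x)=\sum_{v\in V}v\cdot x$, and let $\phi$ be a coordinate function that is not proportional to $h$. Let $X(z)$ be the set of sites $y$ with $h(y)=h(z)+r$ that are reached from $z$ by an open path whose other sites lie in
\[
\Lambda_r(z)\cap\{h(z)\le h<h(z)+r\}.
\]
Following arrows from $V$ shows that $X(z)$ is never empty. Let $m^+$ and $m^-$ be the expectations of the maximum and the minimum of $\phi(y-z)$ over $y\in X(z)$.

For $v\in V$, the arrow $-v$ occurs with positive probability, and always together with an arrow from $V$. So some set in the support of $\mu$ has two arrows. Fix $r$ large and put this set at a central site of the region above. Prescribe one arrow at each site of three disjoint lattice paths. The first leads from $z$ to the central site, and the others lead from its two arrows to sites of $X(z)$ with different values of $\phi$. By irreducibility this has positive probability, so $m^-<m^+$.

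Put $a=(m^++m^-)/2$ and $\Delta=(m^+-m^-)/4$. For $i+j$ even, define the block
\[
Q(i,j)=\{x:h(x)=jnr,\ |\phi(x)-(ja+i\Delta)n|\le\Delta n/2\}.
\]
From $x\in Q(i,j)$ take $n$ steps, each from the current site $z$ to a site of $X(z)$. Maximise $\phi$ in the first $k$ steps and minimise it in the rest. The steps use disjoint slabs, so they are independent. We can choose $k$ so that the expected final value of $\phi$ is within a constant of the centre of $Q(i+1,j+1)$, and also so that it is within a constant of the centre of $Q(i-1,j+1)$. By the law of large numbers, $x$ is then joined to both blocks with probability tending to $1$ as $n\to\infty$, uniformly in $x$. The two paths contain at most $2n|\Lambda_r|$ sites, so they are also likely to survive thinning when $t$ is small.

Choose one reached site in each reached block of row $j$. Given the environment in $\{h<jnr\}$, the events that these sites succeed have a range of dependence in $i$ that is bounded independently of $n$. By \cite{LSS}, for $n$ large and $t>0$ small the reached blocks dominate a supercritical oriented percolation cluster. So $\theta_+(\mu_t)>0$, and Proposition \ref{prp:sharp} gives $t_c\ge t$.
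\end{proof}

\section{The backward cluster of a large box}

From now on $\mu$ is irreducible and supercritical. Fix $t\in(0,t_c)$, and put $\kappa=\frac12\min_e\nu(e\in\mc G_o)$. For $F,D,A\subset\Z^d$, write $F\to_DA$ if there is an open path from $F$ to $A$ all of whose sites, except possibly the first, lie in $D$. Given an integer $m$, let
\[
\Phi(F,D)=-\log\nu_t(F\not\to_D\Lambda_m).
\]
This is increasing in both arguments. The next lemma is our substitute for the FKG inequality. For independent bonds it belongs to the family of inequalities in \cite{vdBK}.

\begin{LEM}\label{lem:sub}
$\Phi(F\cup F',D)\le\Phi(F,D)+\Phi(F',D)$.
\end{LEM}

\begin{proof}
By taking limits we may assume that the sets are finite. Explore $Z=\{z:F\to_D\{z\}\}$, revealing only the arrows at the sites of $Z$. Suppose that $Z\cap\Lambda_m=\emptyset$. A path that realises $F'\to_D\Lambda_m$ must then avoid $Z$, so it uses only unrevealed arrows. Hence the conditional probability of $F'\to_D\Lambda_m$ is at most its unconditional probability.
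\end{proof}

\subsection{Choosing coordinates}

The important feature of the following proposition is that $K$ does not depend on $\alpha$ or $\eta$.

\begin{PRP}\label{prp:coords}
There is a constant $K\ge2$, depending only on $d$, with the following property. For all $\alpha,\eta\in(0,1)$ there is an $m$ such that, for every sufficiently large $\rho$, some invertible linear map $T:\R^d\to\R^d$ satisfies $|Te|\le K/\rho$ for all $e\in\mc E$ and
\begin{equation}\label{eq:criterion}
\nu_t(F_i\to_D\Lambda_m)>1-\alpha\qquad(1\le i\le d),
\end{equation}
where $D=\{x\in\Z^d:|Tx|\le K\}$ and $F_i=\{x\in\Z^d:|Tx+e_i|\le\eta\}$.
\end{PRP}

\begin{proof}
Let $M=-\log\nu_t(\Lambda_m\cap\mc I_-=\emptyset)$. By ergodicity, $M\to\infty$ as $m\to\infty$. We take $\eps>0$ small in terms of $d$ and $\eta$, then $m$ large, then $\rho$ large, and finally an integer $L$ large. Below, $K_k$ depends only on $d$, and $M_k$ is $M$ times a positive factor that depends only on $d$ and $\eps$. The Euclidean norm of a linear form $\psi$ is $\|\psi\|$.

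We construct by induction on $k\le d$ a list $\lambda=(\lambda_1,\dots,\lambda_k)$ of linearly independent forms with $\|\lambda_i\|\le1/\rho$, and vectors $a_1,\dots,a_k\in\R^k$, such that:
\begin{itemize}
\item the matrix with columns $a_i$, and its inverse, have entries bounded by $K_k$;
\item $\Phi(F^k_i,D^k)\ge M_k$ for $i\le k$, where $F^k_i=\{|\lambda-a_i|\le\eps\}$ and $D^k=\{|\lambda|\le K_k\}$.
\end{itemize}
This will suffice. When $k=d$, let $\mathsf A$ be the matrix with columns $a_i$ and put $T=-\mathsf A^{-1}\lambda$. Then $F_i^d\subset F_i$ and $D^d\subset D$ for suitable $\eps$ and $K$, and $M_d>\log(1/\alpha)$ for $m$ large.

\emph{The first form.} If $\Lambda_m$ meets $\mc I_-$, there is an open path in $\Lambda_L$ from $\{|x|=L\}$ to $\Lambda_m$. By Lemma \ref{lem:sub}, one of the $2d$ faces $F$ of $\Lambda_L$ has $\Phi(F,\Lambda_L)\ge M/2d$. So we can take $\lambda_1=\pm x^{[j]}/L$ for some $j$, and $a_1=1$. At later stages the first coordinate of $a_1$ will still be $1$.

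\emph{The next form.} Suppose that stage $k<d$ is complete. Let $\mc L$ be the set of linear forms $\psi$ such that
\[
\|\psi\|\le1/\rho\quad\text{and}\quad\Phi\big(F_i^k,D^k\cap\{|\psi|\le1\}\big)\ge M_k/2\ \text{ for all }i\le k .
\]
Since $\Phi(F^k_i,D^k\cap\Lambda_n)\uparrow\Phi(F^k_i,D^k)$, the set $\mc L$ contains a neighbourhood of $0$. Choose $\psi\in\mc L$ whose distance from the span of $\lambda_1,\dots,\lambda_k$ is more than half the supremum of this distance over $\mc L$. Put $\lambda_{k+1}=\psi$.

A path that enters $\{|\psi|\le1\}$ at its first step starts in $\{|\psi|\le2\}$. By Lemma \ref{lem:sub}, there are therefore $b_i\in[-2,2]$ with
\begin{equation}\label{eq:old}
\Phi\big(F_i^k\cap\{|\psi-b_i|\le\eps\},\,D^k\cap\{|\psi|\le1\}\big)\ge\eps M_k/6\qquad(i\le k).
\end{equation}
Let $\gamma\in\R^k$ solve $\gamma\cdot a_i=b_i$ for $i\le k$, so that $|\gamma|\le2kK_k$. Put $\psi'=2(\psi-\gamma\cdot\lambda)$. Its distance from the span is twice that of $\psi$, so $\psi'\notin\mc L$. Define
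\[
\Sigma=\{|\psi'|\le1\},\qquad D^+=\{|\lambda|\le K_k+4d\},\qquad X=D^+\cap\{1<|\psi'|\le2\}.
\]
For $\rho$ large we have $\|\psi'\|\le1$ and $\Lambda_m\subset\Sigma$. Hence, on any path in $D^+$ from outside $\Sigma$ to $\Lambda_m$, the last site outside $\Sigma$ belongs to $X$. We claim that
\begin{equation}\label{eq:exit}
\Phi(X,D^+\cap\Sigma)\ge M_k/2 .
\end{equation}

Suppose first that $\|\psi'\|\le1/\rho$. Since $\psi'\notin\mc L$, some $i$ has $\Phi(F_i^k,D^k\cap\Sigma)<M_k/2$. The event $F_i^k\to_{D^k}\Lambda_m$ implies $F_i^k\cup X\to_{D^k\cap\Sigma}\Lambda_m$. Lemma \ref{lem:sub} now gives \eqref{eq:exit}.

Suppose instead that $\|\psi'\|>1/\rho$. Then $|\psi'(e)|\ge1/(\rho\sqrt d)$ for some $e\in\mc E$. Let $\ell=\lceil2\rho\sqrt d\rceil+2$, and consider the levels $n_s=m+s\ell\le L/2$ for $s\ge1$. On the event $F_1^k\to_{D^k}\Lambda_m$, for each $s$ there is a site $z$ with $|z^{[j]}|=n_s$ that is joined to $\Lambda_m$ by an open path in $D^k\cap\{|x^{[j]}|\le n_s\}$. When such a site exists, we can choose it using only the arrows in $\{|x^{[j]}|\le n_s\}$.

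From $z$, take one step that increases $|x^{[j]}|$, and then $\ell-1$ steps in one of the directions $\pm e$, continuing to increase $|x^{[j]}|$ if $e=\pm e_j$. These $\ell$ sites lie in $D^+\cap\{n_s<|x^{[j]}|\le n_{s+1}\}$, and at least one is outside $\Sigma$. Whatever happened at lower levels, the reversal of this path is open with probability at least $((1-t)\kappa)^\ell$. Therefore
\[
\nu_t(X\not\to_{D^+\cap\Sigma}\Lambda_m)\le e^{-M_k}+\big(1-((1-t)\kappa)^\ell\big)^{\lfloor(L/2-m)/\ell\rfloor}.
\]
For $L$ large this gives \eqref{eq:exit}.

\emph{The next vector.} On $X$, the values of $(\lambda,\psi)$ are bounded in terms of $d$. Cover $X$ by sets $\{|(\lambda,\psi)-(a,b)|\le\eps\}$ that meet $X$, whose number is bounded in terms of $d$ and $\eps$. By \eqref{eq:exit} and Lemma \ref{lem:sub}, one of them has $\Phi(\,\cdot\,,D^+\cap\Sigma)\ge M_{k+1}$. Since it meets $X$, we have $|b-\gamma\cdot a|\ge1/4$ when $\eps$ is small.

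Take the new vectors to be $(a_1,b_1),\dots,(a_k,b_k)$ and $(a,b)$. Their determinant is the old one multiplied by $b-\gamma\cdot a$, so the new matrix and its inverse are bounded in terms of $d$. Both $D^k\cap\{|\psi|\le1\}$ and $D^+\cap\Sigma$ lie in $\{|(\lambda,\psi)|\le K_{k+1}\}$ for a suitable $K_{k+1}$. Together with \eqref{eq:old}, this completes the induction.
\end{proof}

\subsection{Sprinkling}

Fix a finite set $B$ and an integer $J$, and let $\delta=t/J$. For a function $\tau:\Z^d\to[0,1]$, let $R$ be the set of sites joined to $B$ by a path that is open in the unthinned environment $\mc G$ and whose sites $x$, other than the last, satisfy $U_x>\tau(x)$. We begin with $\tau\equiv1$, so that $R=B$.

To \emph{sprinkle} a finite set $D$ is to replace $\tau$ by $\tau'=\min(\tau,t)-\delta$ on $D$, leaving it unchanged elsewhere. This enlarges $R$ to a set $R'$. We shall sprinkle a sequence of sets, each chosen in the light of the sets $R$ seen so far. No site will be sprinkled more than $J$ times, so $\tau$ stays non-negative.

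For $x\notin R$, let $N_x$ be the event that $U_x\le\tau(x)$ or $x$ has no arrow into $R$. Since $\tau$ decreases and $R$ increases, the event that a given sequence of sets has been seen is the intersection of $\bigcap_{x\notin R}N_x$ with an event depending only on the sites of $R$. So, given the past, the pairs $(\mc G_x,U_x)$ with $x\notin R$ are independent, and each is conditioned on $N_x$. This conditioning is vacuous unless $x$ lies in the outer vertex boundary $\partial R$.

When $D$ is sprinkled, say that $x\in D\setminus R$ is \emph{revived in direction $e$} if $e\in\mc G_x$ and $\tau'(x)<U_x\le\tau'(x)+\delta$. This event is contained in $N_x$, so its conditional probability is at least $\kappa\delta$.

\begin{LEM}\label{lem:sprinkle}
Suppose that $D$ is sprinkled. The following hold conditionally on the past.
\begin{enumerate}
\item[(a)] Let $Q_1,Q_2,\dots$ be disjoint connected sets, each meeting $R$ and contained in $R\cup D$. There are independent events, of probabilities at least $(\kappa\delta)^{|Q_i|}$, on which $Q_i\subset R'$.
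\item[(b)] Suppose that $A\subset R$, $F\subset D$ and $\nu_t(F\to_DA)\ge1-\alpha$. Then for every $N$, the set $R'$ meets $F$ with probability at least $1-\alpha t^{-N}-(1-\kappa\delta)^N$.
\end{enumerate}
\end{LEM}

\begin{proof}
For (a), choose a spanning tree of $Q_i$ rooted at a site of $R$, and ask that each site of $Q_i\setminus R$ be revived in the direction of its parent.

For (b), we may assume that $F\cap R=\emptyset$. Let $Y$ be the set of $w\in D\cap\partial R$ that can be reached from $F$ by a path which is open at thinning level $t$ and whose other sites lie in $D\setminus(R\cup\partial R)$. Paths of length zero are allowed. The set $Y$ depends only on sites outside $R\cup\partial R$. Its conditional law is therefore its law under $\nu_t$, with $R$ regarded as a fixed set.

Under $\nu_t$, every path that realises $F\to_DA$ leaves some site of $Y$ along an arrow. Killing the sites of $Y$ destroys all such paths, so $\alpha\ge t^N\nu_t(|Y|\le N)$. On the other hand, $\tau'\le t$ on $D$. So $R'$ meets $F$ if some site of $Y$ is revived in the direction of a neighbour in $R$. Given $Y$, these events are independent, and each has probability at least $\kappa\delta$.
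\end{proof}

\subsection{The block construction}

We compare with oriented bond percolation on $\Z^{d-1}\times\Z_+$, which has an edge from $(z,n)$ to $(z',n+1)$ whenever $\|z-z'\|_1\le1$. Fix an edge probability $p_0<1$ close to $1$.

\begin{LEM}\label{lem:oriented}
There is a $c_0>0$ with the following property. If $Z,Z'\subset\Z^{d-1}$ each have at least $k$ elements, and $|z-z'|\le c_0n$ for all $z\in Z$ and $z'\in Z'$, then $Z\times\{0\}$ is joined to $Z'\times\{n\}$ with probability at least $1-Ce^{-ck}-Ce^{-cn}$.
\end{LEM}

\begin{proof}
We use two standard estimates. First, the process started from $k$ sites dies out with probability at most $e^{-ck}$. This is \cite[Section 10]{Dur}, applied in parallel planes. Second, if $|z-z'|\le c_0n$, the probability that $(z,0)$ survives and $(z',n)$ is reached from level $0$, but not from $(z,0)$, is at most $Ce^{-cn}$ \cite[Proposition 2.1]{GGM}. Apply the first estimate to $Z$ and, with time reversed, to $Z'$. Then sum the second over the polynomially many pairs $(z,z')$.
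\end{proof}

For a non-zero linear form $\xi$, let $s=\max_{e\in\mc E}\xi(e)$, attained at $e^*$ say, and define the layer
\[
\Pi_\xi(a)=\{x\in\Z^d:a\le\xi(x)<a+s\}.
\]
Each lattice line parallel to $e^*$ meets each layer exactly once. In a slab $\{a\le\xi<b\}$ with $b-a\ge3s$, any two sites $x,y$ are joined by a lattice path of length at most $C|x-y|$ within the slab. For $x\in\Pi_\xi(a)$ and $y\in\Pi_\xi(b)$, an \emph{open crossing} from $x$ to $y$ is an open path of diameter at most $C(b-a)$ whose sites, other than the last, lie in $\{a\le\xi<b\}$. Its existence depends only on the arrows in that slab.

The next theorem is our version of the Grimmett--Marstrand theorem. It concerns the unthinned environment.

\begin{THM}\label{thm:block}
There are linear forms $\xi_j$, vectors $g_j$ and open convex cones $\Gamma_j\ni g_j$, for $0\le j\le d$, such that
\[
\max_j\xi_j(x)\ge c|x|\ \text{ on }\R^d,\qquad \xi_j(x)\ge c|x|\ \text{ on }\Gamma_j,\qquad \xi_0(g_j)>0,
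\]
and the following holds for each $j$. If $A\subset\Pi_{\xi_j}(a)$ and $B\subset\Pi_{\xi_j}(b)$ each have at least $k$ sites, and $B-A\subset\Gamma_j$, then there is an open crossing from $A$ to $B$ with probability at least $1-C\exp(-ck^{1/d})$.
\end{THM}

\begin{proof}
\emph{Step 1: coarse lattices.} On $\R^d$ define $\tilde\xi_0(y)=\sum_iy^{[i]}$ and $\tilde g_0=(3,\dots,3)$. For $1\le j\le d$ put
\[
\tilde\xi_j(y)=3y^{[j]}-2\tilde\xi_0(y),\qquad \tilde g_j=\tilde g_0+6d\,e_j .
\]
Then $\tilde\xi_j(\tilde g_j)>0$ and $\tilde\xi_0(\tilde g_j)>0$ for all $j$. These forms span the dual space and satisfy $(2d-3)\tilde\xi_0+\sum_{j\ge1}\tilde\xi_j=0$. Hence $\max_j\tilde\xi_j(y)\ge c|y|$. Once $T$ has been chosen, we take $\xi_j=\tilde\xi_j\circ T$ and $g_j=T^{-1}\tilde g_j$.

Given $j$, let $v_1,\dots,v_{d-1}$ be an orthonormal basis of the kernel of $\tilde\xi_j$. For a base point $y_0$, embed the oriented lattice of Lemma \ref{lem:oriented} in $\R^d$ by
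\[
\Psi(z,n)=y_0-n\tilde g_j+\sum_iz^{[i]}v_i .
\]
Let $K'=K+14d$. The number of edges that start within distance $K'$ of any given point is at most some $J_1$ depending only on $d$. Put $J=24dJ_1+2$ and $\delta=t/J$.

\emph{Step 2: moves.} Let $\eta=1/(48d)$ and $\beta=(1-p_0)/(24d)$. Choose $N$ and then $\alpha$ so that $\alpha t^{-N}+(1-\kappa\delta)^N\le\beta$. Take $m$ from Proposition \ref{prp:coords}. Choose $N'$ so that $(1-(\kappa\delta)^{|\Lambda_m|})^{N'}\le\beta$, and put $r=(2m+1)N'$. Finally choose $\rho$ so large that the resulting map $T$ satisfies $|Tx|\le\eta$ on $\Lambda_{r+m}$.

Call $y$ a \emph{seed} if $\Lambda_m(y)\subset R$. A \emph{move of type $i$} from a seed $y$ consists of two sprinklings. First sprinkle $y+D$. By \eqref{eq:criterion} and Lemma \ref{lem:sprinkle}(b), with conditional probability at least $1-\beta$ the set $R$ then contains a site $y'\in y+F_i$.

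In our application, $y'$ will be at distance more than $r$ from $B$. Since $R$ contains a path from $y'$ to $B$, it contains $N'$ sites of $\Lambda_r(y')$ whose boxes of radius $m$ are disjoint. Now sprinkle $\Lambda_{r+m}(y')$. By Lemma \ref{lem:sprinkle}(a), one of these sites becomes a seed with conditional probability at least $1-\beta$. Thus a move succeeds with conditional probability at least $1-2\beta$, and it changes the $T$-coordinates of the seed by $-e_i$, up to an error of at most $2\eta$.

\emph{Step 3: edges.} A vertex $(z,n)$ is \emph{occupied} once we have assigned to it a seed $y$ with $|Ty-\Psi(z,n)|\le1$. Consider an edge from this vertex to $(z',n+1)$. The coordinates of $Ty-\Psi(z',n+1)$ lie in $[1,6d+5]$, and their sum is at most $11d$. Round the $i$th coordinate to the nearest integer and make that many moves of type $i$, for each $i$ in turn.

There are at most $12d$ moves in all. With conditional probability at least $1-24d\beta=p_0$, they all succeed. The last seed is then within $\frac12+24d\eta=1$ of $\Psi(z',n+1)$ in $T$-coordinates, and we declare $(z',n+1)$ occupied if it is not already. Trying an edge takes at most $24d$ sprinklings, and the images under $T$ of the sprinkled sets lie within distance $K'$ of $\Psi(z,n)$.

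We try each edge out of each occupied vertex once, level by level. This sprinkles no site more than $J-2$ times. The occupied set dominates the set reached from the initially occupied vertices in oriented percolation with parameter $p_0$.

\emph{Step 4: joining $A$ to $B$.} We shall take $\Gamma_j$ to be a narrow cone around $g_j$. The hypothesis $B-A\subset\Gamma_j$ implies that $k\le C(|b-a|+1)^d$. We may assume that $k$ is large, so that $b-a\ge ck^{1/d}$.

Choose $y_0$ with $\tilde\xi_j(y_0)=b-C_1$, and use the levels $0\le n\le n_1$ on which $\tilde\xi_j(\Psi(z,n))\ge a+C_1$. Here $C_1$ is a constant so large that every site sprinkled in Step 3 lies in the slab $\{a\le\xi_j<b\}$, at distance more than $r$ from $B$.

To each $y\in B$ attach the nearest vertex of level $0$, and to each $x\in A$ the nearest vertex of level $n_1$. If $\Gamma_j$ is narrow enough, these vertices satisfy the distance condition of Lemma \ref{lem:oriented}. By keeping only a fixed fraction of $A$ and of $B$, we may assume that their sites are as far apart as any given constant. The sets used below are then disjoint.

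Start with $R=B$. For $y\in B$, let $Q_y$ consist of a box of radius $m$, placed so that its centre could occupy the vertex attached to $y$, together with a lattice path of bounded length from this box to $y$. We arrange that $Q_y\setminus\{y\}$ lies in the slab. Sprinkle the union of the sets $Q_y\setminus\{y\}$. By Lemma \ref{lem:sprinkle}(a), the attached vertices become occupied independently, each with probability at least $c$.

Next run Step 3 up to level $n_1$. Finally, for each $x\in A$ whose vertex is occupied, choose a lattice path of bounded length in the slab from $x$ to the seed of that vertex, and sprinkle the union of these paths. Each such $x$ joins $R$ with conditional probability at least $c$, independently.

The probability that $R$ misses $A$ is thus at most the probability that, in oriented percolation, independent thinnings of density $c$ of the two attached sets of vertices are not joined. By Lemma \ref{lem:oriented}, this is at most $Ce^{-ck}+Ce^{-cn_1}$. All sprinkled sites lie in the slab and within distance $C(b-a)$ of $B$. So if $R$ meets $A$, there is an open crossing.
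\end{proof}

\begin{COR}\label{cor:slab}
If $\mu$ is irreducible and supercritical, there is a two-dimensional plane in $\R^d$ such that the sites within a bounded distance of it contain an infinite open path ending at $o$, with positive probability. The function $t_c$ is continuous on the set of irreducible laws.
\end{COR}

\begin{proof}
Take $B=\{o\}$ and occupy one vertex as in Step 4. Run Step 3 indefinitely, using only the vertices in one coordinate plane of the oriented lattice that contains the time axis. The process survives with positive probability, which proves the first statement.

This construction uses only the lower bound $\kappa$ on the arrow probabilities and the $d$ inequalities \eqref{eq:criterion}. These are strict and concern finitely many sites. Hence $\theta_-(\mu')>0$ for all $\mu'$ near $\mu$. Applying this to the thinnings of an irreducible law shows that $t_c$ is lower semicontinuous. Upper semicontinuity is part of Proposition \ref{prp:sharp}.
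\end{proof}

\section{Joining $\mc C_x$ to $\mc B_y$}

We now show that every large cluster supplies sets to which Theorem \ref{thm:block} applies. No further sprinkling is needed, and all statements concern the unthinned environment. In the next two lemmas, $\xi$ is one of the forms $\xi_j$, and $\Pi=\Pi_\xi$.

\begin{LEM}\label{lem:spread}
Let $n$ be large and $a\in\R$. For each $x\in\Pi(a)$, with probability at least $c$ there are open crossings from $x$ to at least $cn$ sites of $\Pi(a+n)$. For each $y\in\Pi(a+n)$, with probability at least $c$ there are open crossings to $y$ from at least $cn$ sites of $\Pi(a)$.
\end{LEM}

\begin{proof}
Fix $k$ so that the failure probability in Theorem \ref{thm:block} is at most $1/2$. Let $x\in\Pi(a)$ and $y\in\Pi(a+n)$, with $y-x$ in a fixed narrower cone around $g_j$. Choose $k$ sites of $\Pi(a+3s)$ within a bounded distance of $x$, and $k$ sites of $\Pi(a+n-3s)$ within a bounded distance of $y$. Some pair $x',y'$ of these sites is joined by an open crossing with probability at least $1/(2k^2)$.

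We can prescribe paths of bounded length from $x$ to $x'$ and from $y'$ to $y$ that use only the arrows in the two remaining slabs of thickness $3s$. So $x$ is joined to $y$ by an open crossing with probability at least $c$, after an adjustment of the constant in the diameter bound.

The number of sites of $\Pi(a+n)$ reached from $x$ by open crossings therefore has mean at least $cn^{d-1}$. It is never more than $Cn^{d-1}$, so it is at least $cn^{d-1}$ with probability at least $c$. The same count applies with $y$ fixed.
\end{proof}

In particular $\theta_+>0$. Of course $\theta_->0$ as well, since $\mu$ is supercritical.

\begin{LEM}\label{lem:restart}
Let $n$ be large and $N\ge n^2$. There is an exploration which, outside an event of probability $e^{-cn}$, achieves the following whenever $\Lambda_N(x)$ contains an open path from $x$ to $\{\xi>\xi(x)+n^2\}$. It finds a level $a\le\xi(x)+2n^2$ and a set $A\subset\Pi(a)$ of at least $cn$ sites, each reached from $x$ by an open path in $\Lambda_{CN}(x)$. It reveals no arrows in $\{\xi\ge a\}$.

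Likewise, whenever $\Lambda_N(y)$ contains an open path from $\{\xi<\xi(y)-n^2\}$ to $y$, there is an exploration which, outside an event of probability $e^{-cn}$, finds $b\ge\xi(y)-2n^2$ and a set $B\subset\Pi(b)$ of at least $cn$ sites, each joined to $y$ within $\Lambda_{CN}(y)$. It reveals no arrows in $\{\xi<b\}$.
\end{LEM}

\begin{proof}
Let $a_i=\xi(x)+in$. For $i=1,\dots,n$ in turn, reveal the arrows in $\{\xi<a_i\}$. Look for a site of $\Pi(a_i)$ reached from $x$ by an open path whose other sites lie in $\Lambda_N(x)\cap\{\xi<a_i\}$. Under the hypothesis there always is one. Test whether the event of Lemma \ref{lem:spread} occurs for this site in the slab $\{a_i\le\xi<a_{i+1}\}$, and stop with $a=a_{i+1}$ at the first success. Each test succeeds with conditional probability at least $c$.

For the second statement, let $b_i=\xi(y)-in$. Use a site of $\Pi(b_i)$ that is joined to $y$ within $\Lambda_N(y)\cap\{\xi\ge b_i\}$. One is obtained by following the given path after its last visit to $\{\xi<b_i\}$. Then test the slab $\{b_{i+1}\le\xi<b_i\}$.
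\end{proof}

Let $\Gamma$ be an open convex cone containing $g_0$ whose closure lies in $\Gamma_0\cup\{0\}$.

\begin{PRP}\label{prp:join}
Part (a) of Theorem \ref{thm:main} holds for this cone. In its second estimate we may require the open path from $x$ to $y$ to have diameter at most $C|y-x|$.
\end{PRP}

\begin{proof}
Write $\eps_n=C\exp(-cn^{1/d})$, and suppose that $\mc C_x\not\subset\Lambda_{C_2n^2}(x)$, where $C_2$ is a large constant. Since $\max_j\xi_j\ge c|\cdot|$, the hypothesis of Lemma \ref{lem:restart} holds for some $j$, with $N=C_2n^2$. Outside an event of probability $\eps_n$, we obtain a level $a$ and a set $A$.

Given $\ell\ge n^3$, let $B$ be a fixed set of $n$ sites that lie in one layer for $\xi_j$ and within distance $Cn$ of $x+\ell g_j$. For $n$ large, $B-A\subset\Gamma_j$. The arrows in $\{\xi_j\ge a\}$ have not been revealed, so Theorem \ref{thm:block} applies. Thus, outside an event of probability $\eps_n$, there is an open path in $\Lambda_{C\ell}(x)$ from $x$ to $B$.

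The bound $\eps_n$ is uniform in $\ell$. Letting $\ell\to\infty$ gives
\[
\nu\big(\mc C_x\not\subset\Lambda_{C_2n^2}(x),\ |\mc C_x|<\infty\big)\le\eps_n .
\]
The same argument, with a fixed set near $y-\ell g_j$ playing the part of $A$, gives this bound for $\mc B_y$.

Now take $\ell=n^3$, and recall that $\xi_0(g_j)>0$. If $x\in\mc I_+$, then outside an event of probability $\eps_n$ the hypothesis of Lemma \ref{lem:restart} holds for the form $\xi_0$, with $N=Cn^3$. The same is true in the backward direction if $y\in\mc I_-$.

Let $y-x\in\Gamma$ and $n=\lfloor|y-x|^{1/4}\rfloor$. Apply Lemma \ref{lem:restart} for $\xi_0$ at both $x$ and $y$. It gives sets $A$ and $B$ within distance $Cn^3$ of $x$ and $y$, so $B-A\subset\Gamma_0$ for $n$ large. The arrows in $\{a\le\xi_0<b\}$ have not been revealed by either exploration. Theorem \ref{thm:block} joins $A$ to $B$ with conditional probability at least $1-\eps_n$. A union bound over the exceptional events finishes the proof.
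\end{proof}

\section{Giant communicating classes}

We can now identify the infinite clusters.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\ell(z)=(\log(2+|z|))^{C_3}$, with $C_3$ large. By part (a) and the Borel--Cantelli lemma, almost surely all but finitely many sites $z$ have the following two properties.
\begin{enumerate}
\item[(1)] Each of $\mc C_z$ and $\mc B_z$ is either infinite or contained in $\Lambda_{\ell(z)}(z)$.
\item[(2)] If $z\in\mc I_-$, then $x\to z$ for all $x\in\mc I_+\cap(z-\Gamma)$ with $|x-z|\ge\ell(z)$. If $z\in\mc I_+$, then $z\to y$ for all $y\in\mc I_-\cap(z+\Gamma)$ with $|y-z|\ge\ell(z)$.
\end{enumerate}
Moreover, (2) holds at every site if $\ell(z)$ is replaced by a finite random radius.

By (1), the sets $\mc C_x\setminus\mc I_-$ and $\mc B_y\setminus\mc I_+$ are always finite. So all but finitely many sites of an infinite self-avoiding open path lie in $\mc I_+\cap\mc I_-$. This set is therefore non-empty and, by ergodicity, has positive density. We shall use the fact that an ergodic stationary set of positive density has infinitely many points in every translate of $\Gamma$ or $-\Gamma$.

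For $x\in\mc I_+$, define the open set
\[
H_x=(\mc C_x\cap\mc I_+)+\Gamma\subset\R^d ,
\]
and call $x$ \emph{universal} if $H_x=\R^d$. A universal site reaches every $y\in\mc I_-$. Indeed, $y-ku\in H_x$ for all $k$, so $\mc C_x\cap\mc I_+$ has points in $y-\Gamma$ arbitrarily far from $y$, and (2) applies.

\emph{The giant case.} Suppose that universal sites exist with positive probability. For a universal site $x$, choose $z_k\in\mc C_x\cap\mc I_+\cap(-ku-\Gamma)$ for each $k\ge1$. For any $n$, all but finitely many $z_k$ are reached from $x$ through a site $w$ with $|w-x|=n$. One such $w$ serves for infinitely many $k$, and is therefore universal. If $n$ is large then $w\in\mc I_-$, by (1).

Hence the universal sites in $\mc I_-$ have positive density. By (2), every $x\in\mc I_+$ reaches one of them, and so reaches all of $\mc I_-$. It follows that $\mc I_+\cap\mc I_-$ is a single class. Every infinite class is contained in this set, so alternative (i) holds. The same reasoning, with paths reversed, gives (i) if with positive probability $(\mc B_y\cap\mc I_-)-\Gamma=\R^d$ for some $y$.

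\emph{The blocked case.} In the remaining case, almost surely $H_x\ne\R^d$ for all $x\in\mc I_+$. Since $H_x+\Gamma\subset H_x$ and $\Gamma$ contains a ball around $u$, the function $W(w)=\inf\{s:w+su\in H_x\}$ is finite and Lipschitz on $u^\perp$. The set $H_x$ is the region above its graph.

Let $z\in\mc C_x$, with $|z|$ large. Then $z\in\mc I_-$. An open path from $x$ to $z$ contains a site $z'$ at distance $\lceil2\ell(z)\rceil$ from $z$, and $z'\in\mc I_+$ by (1). As $z'$ lies in the closure of $H_x$, either $z\in H_x$ or $z$ is within distance $C\ell(z)$ of the graph.

Conversely, let $z\in\mc I_-\cap H_x$, with $|z|$ large, be at distance more than $C\ell(z)$ from the graph. Then $z-C\ell(z)u\in H_x$. So there is a $z'\in\mc C_x\cap\mc I_+$ with $z-z'\in C\ell(z)u+\Gamma$. Because $\xi_0\ge c|\cdot|$ on $\Gamma$, we have $|z-z'|\ge\ell(z)$ if $C$ is large. By (2), $z\in\mc C_x$. This proves the description of $\mc C_x$, and that of $\mc B_y$ is proved in the same way.

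Finally, for $z\in\mc I_+$ let $D(z)<\infty$ be the distance from $z$ to the boundary of $H_z$. This is a stationary field. If $\mc M_x$ is infinite, then $H_z=H_x$ for all $z\in\mc M_x$. The sites of $\mc M_x$ with $D(z)\le n$ thus lie within distance $n$ of one Lipschitz graph, and have density zero. By the ergodic theorem, the upper density of $\mc M_x$ is at most $\nu(o\in\mc I_+,\,D(o)>n)$. This tends to $0$ as $n\to\infty$, so alternative (ii) holds.
\end{proof}

\begin{COR}\label{cor:sym}
If $\mu$ is irreducible, supercritical and invariant under $\mc G_o\mapsto-\mc G_o$, then the giant alternative holds.
\end{COR}

\begin{proof}
By symmetry, Theorem \ref{thm:main}(a) also holds for $-\Gamma$. So each $x\in\mc I_+$ reaches all but finitely many sites of $\mc I_+\cap\mc I_-$ in $x-\Gamma$, and is universal.
\end{proof}

Following \cite{HS14}, an infinite class is called \emph{gigantic} if every connected component of its complement in $\Z^d$ is finite. The next result was proved in \cite[Theorem 4.8]{HS14} under additional conditions on $\mu$.

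\begin{COR}\label{cor:planar}
Let $d=2$ and $\theta_+=1$. Almost surely, for every $y$, $\mc B_y=\Z^2$ if and only if $\mc M_y$ is gigantic.
\end{COR}

\begin{proof}
If $\mc M_y$ is gigantic then $\mc B_y=\Z^2$, by \cite[Lemma 4.7]{HS14}. Conversely, suppose that $\mc B_y=\Z^2$ with positive probability. Then all four arrows must occur, so $\mu$ is irreducible, and it is supercritical by Proposition \ref{prp:notrap}. The blocked alternative is excluded, so the giant class is $\mc M=\mc I_-$. It contains every $y$ with $\mc B_y=\Z^2$. We must show that it is gigantic.

Choose linearly independent $u_1,u_2\in\Gamma$. Consider the parallelogram with corners $\pm nu_1\pm nu_2$, and extend each side to twice its length. Mark points at spacing $\eps n$ along these four segments, where $\eps$ is small and fixed. By the ergodic theorem, for all large $n$ there is a site of $\mc M$ within distance $\eps^2n$ of each marked point. Consecutive sites differ by vectors in $\Gamma$. By Proposition \ref{prp:join} and the Borel--Cantelli lemma, for all large $n$ they are joined by open paths of diameter at most $C\eps n$. These paths lie in $\mc M$, since no arrow leaves $\mc I_-$.

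Each segment is thus followed, to within $C\eps n$, by a path in $\mc M$. For $\eps$ small, the four paths contain a circuit around $\Lambda_{cn}$. As this holds for all large $n$, the components of $\Z^2\setminus\mc M$ are finite.
\end{proof}

We return to the random walks that motivate the model.

\begin{COR}
Let $\mu$ be irreducible with $\theta_+=1$. Consider any Markov chain on $\Z^d$ whose transitions of positive probability are exactly the arrows. In the giant case, the chain almost surely enters the giant class and stays there. In the blocked case, it almost surely visits each site only finitely often.
\end{COR}

\begin{proof}
The chain cannot stay forever in a finite set, because all forward clusters are infinite. If it starts at $x$, it therefore leaves the finite set $\mc C_x\setminus\mc I_-$, and then remains in $\mc I_-$. This proves the first statement. If a site $z$ is recurrent, then $\mc M_z=\mc C_z$, and this set has positive upper density by Theorem \ref{thm:main}(a). That is impossible in the blocked case.
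\end{proof}

\section{Summary of examples}

The table records what these results give for some particular laws, in every dimension $d\ge2$. In the first two rows $0<p<1$, and in the third all $q_i$ are positive.

\begin{center}
\small
\begin{tabular}{l|l|l|l}
Model & Supercritical & Giant & Blocked\\
\hline
Example \ref{ex:orthant} & always & $p=1/2$ & $p$ near $0$ or $1$\\
Example \ref{ex:one} & always & & $p$ near $1$\\
$\mu(\{e_i,-e_i\})=q_i$, $\sum_iq_i=1$ & always & always & never\\
Example \ref{ex:diode} & see (iii) & if $p_e=p_{-e}$ for all $e$ & \\
\hline
\end{tabular}
\end{center}

\noindent\textbf{Notes.}
\begin{enumerate}
\item[(i)] The first three models have $\theta_+=1$, so Proposition \ref{prp:notrap} applies. Theorem \ref{thm:main} holds for them at every parameter value, including any value at which the giant class appears or disappears.
\item[(ii)] The last two columns give sufficient conditions, within the supercritical phase. The entries under ``Giant'' follow from Corollary \ref{cor:sym}. The first two entries under ``Blocked'' follow from \cite[Theorem 4.2]{HS14}, which shows that $\mE|\mc M_o|<\infty$ for these parameters.
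\item[(iii)] Example \ref{ex:diode} is supercritical whenever it still percolates after all the $p_e$ have been multiplied by some factor less than $1$. Indeed, for small $t$ the law $\mu_t$ stochastically dominates the reduced law.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bee} T.~Beekenkamp, ``Sharpness of the phase transition for the orthant model''. \textsl{Math. Phys. Anal. Geom.} \textbf{24} (2021).
\bibitem{vdBK} J.~van den Berg and J.~Kahn, ``A correlation inequality for connection events in percolation''. \textsl{Ann. Probab.} \textbf{29} (2001), pp.~123--126.
\bibitem{BGray} C.~Bezuidenhout and L.~Gray, ``Critical attractive spin systems''. \textsl{Ann. Probab.} \textbf{22} (1994), pp.~1160--1194.
\bibitem{BG} C.~Bezuidenhout and G.~Grimmett, ``The critical contact process dies out''. \textsl{Ann. Probab.} \textbf{18} (1990), pp.~1462--1482.
\bibitem{CHJK} D.~Coupier, B.~Henry, B.~Jahnel and J.~K\"oppl, ``The planar lattice two-neighbor graph percolates''. arXiv:2412.20781.
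\bibitem{DERST} S.~Diskin, P.~Easo, R.R.~Radhakrishnan, B.~Sudakov and V.~Tassion, ``Supercritical sharpness of percolation''. arXiv:2603.03257.
\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, ``Sharp phase transition for random-cluster and Potts models via decision trees''. \textsl{Ann. of Math.} \textbf{189} (2019), pp.~75--99.
\bibitem{Dur} R.~Durrett, ``Oriented percolation in two dimensions''. \textsl{Ann. Probab.} \textbf{12} (1984), pp.~999--1040.
\bibitem{GGM} O.~Garet, J.-B.~Gou\'er\'e and R.~Marchand, ``The number of open paths in oriented percolation''. \textsl{Ann. Probab.} \textbf{45} (2017); arXiv:1312.2571.
\bibitem{Gou} J.-B.~Gou\'er\'e, ``On the proof of the Kozma--Nitzan conjecture''. arXiv:2610.30063.
\bibitem{Gri01} G.~Grimmett, ``Infinite paths in randomly oriented lattices''. \textsl{Random Structures Algorithms} \textbf{18} (2001), pp.~257--266.
\bibitem{GH} G.~Grimmett and P.~Hiemer, ``Directed percolation and random walk''. In \textsl{In and out of equilibrium}, Progr. Probab. \textbf{51}, Birkh\"auser (2002), pp.~273--297.
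\bibitem{GM} G.~Grimmett and J.~Marstrand, ``The supercritical phase of percolation is well behaved''. \textsl{Proc. Roy. Soc. London Ser. A} \textbf{430} (1990), pp.~439--457.
\bibitem{HS14} M.~Holmes and T.S.~Salisbury, ``Degenerate random environments''. \textsl{Random Structures Algorithms} \textbf{45} (2014); arXiv:1105.5201.
\bibitem{HSrw} M.~Holmes and T.S.~Salisbury, ``Random walks in degenerate random environments''. \textsl{Canad. J. Math.} \textbf{66} (2014), pp.~1050--1077.
\bibitem{HS21} M.~Holmes and T.S.~Salisbury, ``Phase transitions for degenerate random environments''. \textsl{ALEA} \textbf{18} (2021); arXiv:1911.03037.
\bibitem{HSshape} M.~Holmes and T.S.~Salisbury, ``A shape theorem for the orthant model''. \textsl{Ann. Probab.} \textbf{49} (2021).
\bibitem{LSS} T.M.~Liggett, R.H.~Schonmann and A.M.~Stacey, ``Domination by product measures''. \textsl{Ann. Probab.} \textbf{25} (1997), pp.~71--95.
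\bibitem{LRS} Y.~Liu, L.T.~Rolla and Y.~Shi, ``Percolation on bidirected graphs''. arXiv:2610.28762.
\bibitem{MT} S.~Martineau and V.~Tassion, ``Locality of percolation for abelian Cayley graphs''. \textsl{Ann. Probab.} \textbf{45} (2017); arXiv:1312.1946.
\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio, ``Every decision tree has an influential variable''. \textsl{Proc. 46th IEEE Symposium on Foundations of Computer Science} (2005), pp.~31--39.
\end{thebibliography}

\end{document}
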